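\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}
\title{Reflections, wave operators and dilations of commuting CP maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Solel's theorem that two commuting normal,
contractive, completely positive maps on a von Neumann algebra dilate to
two commuting endomorphisms. The proof uses no Hilbert modules, product
systems or inductive limits. The dilation is written down from
Stinespring's construction, three reflections and one recursively defined
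sequence of unitaries. The same recursion gives a short proof of Solel's
isometric dilation theorem for product systems over $\mathbb{N}^2$.

\noindent\textbf{Key words and phrases.} Commuting completely positive
maps, endomorphic dilations, wave operators, Ando's theorem.
\end{abstract}

\section{Introduction}

By a CP map on a von Neumann algebra $M\subseteq B(H)$ we mean a normal,
contractive, completely positive map $\Theta:M\to M$. An endomorphism is a
normal $^*$-endomorphism. Neither is assumed to be unital. Suppose that
$M$ is a corner of a von Neumann algebra $R\subseteq B(K)$, in the sense
that there is an isometry $W:H\to K$ with $WW^*\in R$ and $W^*RW=M$. We
say that an endomorphism $\alpha$ of $R$ \emph{lifts} $\Theta$ if
\begin{equation}\label{lift}
W^*\alpha(x)W=\Theta(W^*xW),\qquad x\in R .
\end{equation}
The dilation problem for a commuting family of CP maps asks for a
commuting family of lifts.

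For a single map, and for one-parameter semigroups, the problem was solved
by Bhat \cite{Bh}, Bhat and Skeide \cite{BS} and Muhly and Solel
\cite{MS}. Bhat treated two commuting maps on $B(H)$ in \cite{Bh2}, and
Solel proved the result for two commuting maps on an arbitrary von Neumann
algebra in \cite[Theorem 5.13]{So}. For three maps it is false (see
\cite{SS}).

Solel attaches to the two maps a pair of $W^*$-correspondences over $M'$.
He enlarges them, with the help of the comparison theorem for projections,
to a product system over $\mathbb{N}^2$ that is represented on $H$. He
then dilates this representation by means of a generalization of Ando's
theorem \cite[Theorem 4.4]{So}. The simplest earlier proof known to us is
due to Shalit and Skeide \cite[Theorem 22.2 and Corollary 22.5]{SS}, who
work with von Neumann correspondences over $M$ and avoid the Ando-type
theorem. They embed the GNS-correspondences of the maps in a product
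system, using their description of the product systems over
$\mathbb{N}^d$. An inductive limit of modules then gives the dilation for
unital maps, and the general case is deduced by unitalization.

The proof given here (Theorem~\ref{main}) needs none of this apparatus. It
takes place on one Hilbert space, fixed at the outset, and treats unital
and nonunital maps together. We first write down two lifts
$\alpha_1,\alpha_2$ with no attempt to make them commute
(Lemma~\ref{lifts}). A reflection shows that $\alpha_1\alpha_2$ and
$\alpha_2\alpha_1$ differ only by conjugation with a unitary $u$ that
fixes $H$ (Lemma~\ref{reflection}). We then remove $u$ by solving a fixed
point equation, whose successive approximations are eventually constant on
each vector of a dense subspace (Proposition~\ref{wave}). Apart from three
textbook facts, listed in Section~\ref{prel}, everything is proved in
full. In particular, we assume neither Ando's theorem nor the dilation
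theorem for a single map.

Several of the ingredients have a history. Lemma~\ref{stine} is a well
known form of the theorems of Stinespring \cite{St} and Arveson
\cite[Theorem 1.3.1]{Ar}, and the iteration of a homomorphism
$M\to M\vt B(L)$ is familiar from quantum random walks \cite{LP}. The idea
of making room for an exchange unitary by taking the direct sum of the data
of the two maps comes from \cite[Lemma 5.10]{So} and
\cite[Section 22]{SS}; we realize the exchange as a Householder
reflection. Inserting a unitary in one member of a pair and its inverse in
the other is the device of the classical proof of Ando's theorem
(\cite{An}, \cite[Section I.6]{NF}), and it is also used in \cite{So}. Our
unitary is a wave operator, of the kind used for Markov chains by
K\"ummerer and Maassen \cite{KM}. What we add is the observation that this
device can be applied directly to endomorphisms, and that the product
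system is then not needed.

The last section is not used in the proof of Theorem~\ref{main}. It shows
that Proposition~\ref{wave} also yields \cite[Theorem 4.4]{So}.

\section{Preliminaries: Amplifications and CP maps}\label{prel}

Inner products are linear in the second variable, and no Hilbert space is
assumed to be separable. We use the following facts about a von Neumann
algebra $M\subseteq B(H)$ and a Hilbert space $L$ (see
\cite[Sections IV.1 and IV.5]{Ta}).

\begin{enumerate}
\item[(A)] $M\vt B(L)$ is the commutant of $M'\otimes I_L$.
\item[(B)] For every normal $^*$-homomorphism $\pi$ from $M$ into a von
Neumann algebra $N$ there is a normal $^*$-homomorphism
$\pi\otimes\mathrm{id}:M\vt B(L)\to N\vt B(L)$ sending $a\otimes b$ to
$\pi(a)\otimes b$.
\item[(C)] For every normal unital representation $\rho$ of $M'$ on a
Hilbert space $G$ there are a Hilbert space $L_0$ and an isometry
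$j:G\to H\otimes L_0$ with $j\rho(d)=(d\otimes I)j$ for all $d\in M'$.
\end{enumerate}

An operator between two spaces of the form $H\otimes L$ (including $H$
itself) will be called an \emph{$M'$-map} if it intertwines the operators
$d\otimes I$, $d\in M'$. Sums, products and adjoints of $M'$-maps are
$M'$-maps. By (A), the $M'$-maps on $H\otimes L$ are exactly the elements
of $M\vt B(L)$.

\begin{lemma}\label{stine}
For every CP map $\Theta$ on $M$ there are a Hilbert space $L$, a normal
$^*$-homomorphism $\pi:M\to M\vt B(L)$ (not necessarily unital) and an
isometric $M'$-map $v:H\to H\otimes L$ such that $\Theta(a)=v^*\pi(a)v$
for all $a\in M$.
\end{lemma}
\begin{proof}
Let $G$ be the Hilbert space defined by the positive semidefinite form
$\langle a\otimes h,b\otimes k\rangle=\langle h,\Theta(a^*b)k\rangle$ on
the algebraic tensor product of $M$ and $H$. For $c\in M$ and $d\in M'$
put
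$$\lambda(c)(b\otimes k)=cb\otimes k,\qquad
\rho(d)(b\otimes k)=b\otimes dk .$$
When $c$ and $d$ are unitary these maps preserve the form (the second
because $\Theta$ takes values in $M$). Since the unitaries span $M$ and
$M'$, we obtain commuting unital representations $\lambda$ and $\rho$ on
$G$. They are normal, because
$$\langle a\otimes h,\lambda(c)\rho(d)(b\otimes k)\rangle
=\langle h,\Theta(a^*cb)dk\rangle .$$
Choose $j$ and $L_0$ as in (C) and let $L=L_0\oplus\mathbb{C}$, so that
$H\otimes L=(H\otimes L_0)\oplus H$. Define
$$\pi(a)=j\lambda(a)j^*\oplus 0,\qquad
vh=j(I\otimes h)\oplus (I-\Theta(I))^{1/2}h .$$
Both are $M'$-maps. As $\|I\otimes h\|^2=\langle h,\Theta(I)h\rangle$, the
map $v$ is isometric, and
$\langle vh,\pi(a)vk\rangle=\langle I\otimes h,a\otimes k\rangle
=\langle h,\Theta(a)k\rangle$.
\end{proof}

If $\gamma$ is an endomorphism of a von Neumann algebra $R$ and $y\in R$
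is unitary, we write
$$\hat\gamma(y)=\gamma(y)+I-\gamma(I).$$
Then $\hat\gamma$ is a homomorphism of the unitary group of $R$ into
itself, and
\begin{equation}\label{hat}
\gamma(yxy^*)=\hat\gamma(y)\gamma(x)\hat\gamma(y)^*,\qquad x\in R .
\end{equation}

\section{Endomorphisms that commute up to a unitary}

In this section $R\subseteq B(K)$ is a von Neumann algebra and
$P_0\leq P_1\leq\cdots$ are projections in $R$ that increase to $I$.

\begin{definition}
An endomorphism $\gamma$ of $R$ is called raising if
$\gamma(I-P_n)\leq I-P_{n+1}$ for all $n\geq 0$.
\end{definition}

A composition of raising endomorphisms is clearly raising.

\begin{proposition}\label{wave}
Let $\alpha_1,\alpha_2$ be raising endomorphisms of $R$, and put
$\gamma=\alpha_1\alpha_2$ and $\delta=\alpha_2\alpha_1$. Suppose that
$u\in R$ is a unitary with $uP_0=P_0$ and $\delta(x)=u\gamma(x)u^*$ for
all $x\in R$. Then there is a unitary $z\in R$ such that
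\begin{equation}\label{fixed}
zP_0=P_0\quad\mbox{and}\quad z=u\hat\gamma(z),
\end{equation}
and the endomorphisms
\begin{equation}\label{ab}
\alpha(x)=\alpha_1(zxz^*),\qquad \beta(x)=z^*\alpha_2(x)z
\end{equation}
commute.
\end{proposition}
\begin{proof}
Let $\mathcal{U}_n$ be the group of unitaries $y\in R$ with $yP_n=P_n$.
For $y\in\mathcal{U}_n$ the operator
$\hat\gamma(y)-I=\gamma(y-I)=\gamma(y-I)\gamma(I-P_n)$ vanishes on
$P_{n+1}K$. So $\hat\gamma$ maps $\mathcal{U}_n$ into $\mathcal{U}_{n+1}$,
and the same holds for $\hat\delta$.

The hypothesis gives $u\hat\gamma(y)=\hat\delta(y)u$ for every unitary
$y\in R$. Define unitaries $z_n\in R$ by
$$z_0=I,\qquad z_{n+1}=u\hat\gamma(z_n)=\hat\delta(z_n)u .$$
Then $z_1=u\in\mathcal{U}_0$ and
$$z_{n+1}^*z_{n+2}=\hat\gamma(z_n^*z_{n+1}),\qquad
z_{n+1}z_{n+2}^*=\hat\delta(z_nz_{n+1}^*).$$
By induction, $z_n^*z_{n+1}$ and $z_nz_{n+1}^*$ lie in $\mathcal{U}_n$.
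In other words,
$$z_{n+1}P_n=z_nP_n,\qquad z_{n+1}^*P_n=z_n^*P_n .$$
Thus $(z_n)$ and $(z_n^*)$ are eventually constant on each $P_mK$, and
both converge strongly. The limits are isometries, adjoint to one another,
so $z=\lim z_n$ is a unitary in $R$. We have $zP_0=z_0P_0=P_0$, and
$z=u\hat\gamma(z)$ because $\gamma$ is normal.

Finally, $\alpha\beta=\gamma$ by (\ref{ab}), while (\ref{hat}) and
(\ref{fixed}) give
$$\beta\alpha(x)=z^*u\,\gamma(zxz^*)\,u^*z
=\bigl(z^*u\hat\gamma(z)\bigr)\,\gamma(x)\,\bigl(z^*u\hat\gamma(z)\bigr)^*
=\gamma(x)$$
for all $x\in R$.
\end{proof}

\section{Pairs of CP maps}

Let $\Theta_1$ and $\Theta_2$ be CP maps on $M\subseteq B(H)$. Apply
Lemma~\ref{stine} to $\Theta_i$ to get $(L_i,\pi_i,v_i)$. Put
$L=L_1\oplus L_2$ and $\pi=\pi_1\oplus\pi_2$, and regard $v_1$ and $v_2$
as maps into $H\otimes L$. Their ranges are orthogonal and
$v_i^*\pi(a)v_k=\delta_{ik}\Theta_i(a)$.

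Let $\mathcal{F}=\mathbb{C}\Omega\oplus L\oplus L^{\otimes 2}\oplus\cdots$
be the full Fock space over $L$, with unit vacuum vector $\Omega$, and set
$$K=H\otimes\mathcal{F},\qquad R=M\vt B(\mathcal{F}),\qquad
Wh=h\otimes\Omega .$$
Let $P_n\in R$ be the projection onto
$H\otimes(\mathbb{C}\Omega\oplus L\oplus\cdots\oplus L^{\otimes n})$. Then
$P_0=WW^*$ and $W^*RW=M$. Since
$\mathcal{F}=\mathbb{C}\Omega\oplus(L\otimes\mathcal{F})$, we have
$$K=WH\oplus(H\otimes L\otimes\mathcal{F}).$$
With respect to this decomposition, define an endomorphism $\tau$ of $R$
and maps $V_1,V_2:H\to K$ by
$$\tau(x)=0\oplus(\pi\otimes\mathrm{id})(x),\qquad
V_ih=0\oplus(v_ih\otimes\Omega).$$
The operators $W,V_1,V_2$ are isometric $M'$-maps whose ranges are
mutually orthogonal and lie in $P_1K$. Moreover,
\begin{equation}\label{basic}
V_i^*\tau(x)V_k=\delta_{ik}\Theta_i(W^*xW),\qquad x\in R .
\end{equation}
Indeed, both sides are normal in $x$, and for $x=a\otimes b$ both are
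equal to $\delta_{ik}\langle\Omega,b\Omega\rangle\Theta_i(a)$.

Since $(W-V_i)/\sqrt2$ is an isometric $M'$-map,
$$s_i=I-(W-V_i)(W-V_i)^*$$
is a reflection (a self-adjoint unitary) in $R$. It satisfies $s_iW=V_i$
and is the identity on $(I-P_1)K$.

\begin{lemma}\label{lifts}
For $i=1,2$, the endomorphism $\alpha_i(x)=s_i\tau(x)s_i$ of $R$ lifts
$\Theta_i$ and is raising.
\end{lemma}
\begin{proof}
By (\ref{basic}), $W^*\alpha_i(x)W=V_i^*\tau(x)V_i=\Theta_i(W^*xW)$. Write
$I-P_n=I_H\otimes q_n$. Then
$$\tau(I-P_n)=0\oplus(\pi(I)\otimes q_n)\leq
0\oplus(I_{H\otimes L}\otimes q_n)=I-P_{n+1},$$
and conjugation by $s_i$ fixes $I-P_{n+1}$.
\end{proof}

The next lemma is the only place where the commutativity of the two maps
enters.

\begin{lemma}\label{reflection}
If $\Theta_1\Theta_2=\Theta_2\Theta_1$, there is a unitary $u\in R$ such
that $uW=W$ and $\alpha_2\alpha_1(x)=u\,\alpha_1\alpha_2(x)\,u^*$ for all
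$x\in R$.
\end{lemma}
\begin{proof}
Consider the unitaries $g_1=\hat\tau(s_2)s_1$ and $g_2=\hat\tau(s_1)s_2$
in $R$. By (\ref{hat}),
\begin{equation}\label{square}
\alpha_1\alpha_2(x)=g_1^*\tau^2(x)g_1,\qquad
\alpha_2\alpha_1(x)=g_2^*\tau^2(x)g_2 .
\end{equation}
Let $N$ be the $^*$-algebra $\mathbb{C}I+\tau^2(R)$, and define isometric
$M'$-maps
$$X=g_1W=\hat\tau(s_2)V_1,\qquad Y=g_2W=\hat\tau(s_1)V_2 .$$
We claim that
\begin{equation}\label{XY}
X^*yX=Y^*yY\quad\mbox{and}\quad X^*yY=Y^*yX=0,\qquad y\in N .
\end{equation}
The first identity is clear for $y=I$. For $y=\tau^2(x)$ its two sides
are $\Theta_1\Theta_2(W^*xW)$ and $\Theta_2\Theta_1(W^*xW)$, by
(\ref{square}) and Lemma~\ref{lifts}, so they agree. For the second, note
that $V_1^*cV_2=0$ for every $c$ in the algebra $\mathbb{C}I+\tau(R)$, by
(\ref{basic}) and $V_1^*V_2=0$. Taking $c=\hat\tau(s_2)y\hat\tau(s_1)$
gives $X^*yY=0$, and then $Y^*yX=(X^*y^*Y)^*=0$.

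Let $e$ be the projection onto the closed linear span of $N(X-Y)H$. This
subspace is invariant under the $^*$-algebras $M'\otimes I$ and $N$, so
$e\in R\cap N'$. By (\ref{XY}), $(X+Y)^*y(X-Y)=0$ for all $y\in N$. Hence
$$e(X+Y)=0,\qquad e(X-Y)=X-Y .$$
Adding these equations, we get $(I-2e)X=Y$. Now put
$$u=g_2^*(I-2e)g_1 .$$
Then $uW=g_2^*Y=W$. Since the reflection $I-2e$ commutes with $\tau^2(R)$,
it follows from (\ref{square}) that
$u\,\alpha_1\alpha_2(x)\,u^*=g_2^*\tau^2(x)g_2=\alpha_2\alpha_1(x)$.
\end{proof}

We can now prove Solel's theorem. Conditions (i)--(iii) below are those
that define an endomorphic dilation in \cite[Definition 5.12]{So}.

\begin{theorem}\label{main}
Suppose that $\Theta$ and $\Phi$ are commuting CP maps on a von Neumann
algebra $M\subseteq B(H)$. Then there are a von Neumann algebra
$R\subseteq B(K)$, an isometry $W:H\to K$ with $WW^*\in R$, and commuting
normal $^*$-endomorphisms $\alpha,\beta$ of $R$ such that
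\begin{enumerate}
\item[(i)] $W^*RW=M$;
\item[(ii)] $\alpha(WW^*)WW^*=\alpha(I)WW^*$ and
$\beta(WW^*)WW^*=\beta(I)WW^*$;
\item[(iii)] $\Theta(a)=W^*\alpha(WaW^*)W$ and $\Phi(a)=W^*\beta(WaW^*)W$
for $a\in M$.
\end{enumerate}
One can take $R=M\vt B(\mathcal{F})$ for a Hilbert space $\mathcal{F}$.
\end{theorem}
\begin{proof}
Carry out the construction above with $\Theta_1=\Theta$ and
$\Theta_2=\Phi$. We have already noted (i). By Lemmas~\ref{lifts} and
\ref{reflection}, Proposition~\ref{wave} applies, and (\ref{ab}) defines
commuting endomorphisms $\alpha$ and $\beta$. Since $zW=W=z^*W$, we have,
for $x\in R$,
\begin{align*}
W^*\alpha(x)W&=\Theta(W^*zxz^*W)=\Theta(W^*xW),\\
W^*\beta(x)W&=W^*\alpha_2(x)W=\Phi(W^*xW).
\end{align*}
Taking $x=WaW^*$ gives (iii). Taking $x=I-WW^*$ shows that the projections
$\alpha(I-WW^*)$ and $\beta(I-WW^*)$ are orthogonal to $WW^*$, which is
(ii).
\end{proof}

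\begin{remark}\rm
Since $\alpha$ and $\beta$ are lifts, iteration of (\ref{lift}) gives
$$W^*\alpha^m\beta^n(x)W=\Theta^m\Phi^n(W^*xW),\qquad
x\in R,\quad m,n\geq 0 .$$
Also, $WW^*$ has central support $I$ in $R$. So the dilation is strong and
full, as is the one in \cite[Corollary 22.5]{SS}.

If $\Theta$ and $\Phi$ are unital, one can pass to unital endomorphisms.
Let $r$ be the limit of the decreasing projections $(\alpha\beta)^n(I)$.
Then $W^*rW=I$, so $r\geq WW^*$. Applying $(\alpha\beta)^n$ to
$\alpha\beta(I)\leq\alpha(I)\leq I$ and letting $n\to\infty$ gives
$\alpha(r)=r$, and likewise $\beta(r)=r$. Now restrict $\alpha$ and
$\beta$ to $rRr$.
\end{remark}

\section{An application to product systems over $\mathbb{N}^2$}

Let $A$ be a $C^*$-algebra. In this section a \emph{module} is a Hilbert
space carrying a $^*$-representation of $A$, and a \emph{module map} is a
bounded intertwiner. If $E$ is a $C^*$-correspondence over $A$ and $G$ is
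a module, the interior tensor product $E\otimes G$ is a module, and each
module map $x$ induces a module map $I_E\otimes x$.

We describe product systems and their representations by generators, as
in \cite[Section 4]{So}. A product system over $\mathbb{N}^2$ is given by
two $C^*$-correspondences $E,F$ over $A$ and an isomorphism
$t:E\otimes F\to F\otimes E$. A completely contractive representation of
it on a module $H$ is given by contractive module maps
$\tilde T:E\otimes H\to H$ and $\tilde S:F\otimes H\to H$ with
\begin{equation}\label{commute}
\tilde T(I_E\otimes\tilde S)=\tilde S(I_F\otimes\tilde T)(t\otimes I_H).
\end{equation}
It is isometric if $\tilde T$ and $\tilde S$ are isometries. A
representation $(\tilde V,\tilde U)$ on a module $K$ \emph{dilates}
$(\tilde T,\tilde S)$ if $H$ is a submodule of $K$ and the inclusion
$W:H\to K$ satisfies
\begin{equation}\label{dil}
W^*\tilde V=\tilde T(I_E\otimes W^*),\qquad
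W^*\tilde U=\tilde S(I_F\otimes W^*).
\end{equation}
The dilation is minimal if no proper closed subspace of $K$ contains $H$
and is invariant under all the operators $k\mapsto\tilde V(\xi\otimes k)$
and $k\mapsto\tilde U(\eta\otimes k)$, where $\xi\in E$ and $\eta\in F$.

\begin{theorem}[{\cite[Theorem 4.4]{So}}]
Every completely contractive representation $(\tilde T,\tilde S)$ of
$(E,F,t)$ on a module $H$ has a minimal isometric dilation on a module
$K$. If the left actions of $A$ on $H$, $E$ and $F$ are nondegenerate (or,
in the $W^*$-setting, normal), then so is the action on $K$.
\end{theorem}
\begin{proof}
Let $D$ be the direct sum of $\aleph_0$ copies of each of the modules
$E_1\otimes\cdots\otimes E_n\otimes H$, where $n\geq0$ and
$E_i\in\{E,F\}$. Then $D\cong D\oplus D\oplus\cdots$, and each of
$E\otimes H$, $F\otimes H$, $E\otimes D$, $F\otimes D$ embeds in $D$. Put
$$K=H\oplus D_1\oplus D_2\oplus\cdots,\qquad D_1=D\oplus D,\qquad
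D_n=D\quad(n\geq2).$$
Let $R$ be the von Neumann algebra of module maps on $K$, and let
$P_n\in R$ be the projection onto $H\oplus D_1\oplus\cdots\oplus D_n$.
Choose isometric module maps $j_0:E\otimes H\to D\oplus0\subseteq D_1$ and
$j_n:E\otimes D_n\to D_{n+1}$ ($n\geq1$), and define $V_0:E\otimes K\to K$
by
$$V_0(\zeta_0,\zeta_1,\zeta_2,\ldots)=\bigl(\tilde T\zeta_0,\
j_0(I-\tilde T^*\tilde T)^{1/2}\zeta_0,\ j_1\zeta_1,\ j_2\zeta_2,\
\ldots\bigr).$$
Define $U_0:F\otimes K\to K$ from $\tilde S$ in the same way. These are
isometric module maps, they satisfy (\ref{dil}), and their ranges are
orthogonal to $0\oplus D\subseteq D_1$. The formulas
$\alpha_1(x)=V_0(I_E\otimes x)V_0^*$ and
$\alpha_2(x)=U_0(I_F\otimes x)U_0^*$ define raising endomorphisms of $R$.
In terms of the isometries
$$X=V_0(I_E\otimes U_0),\qquad Y=U_0(I_F\otimes V_0)(t\otimes I_K)$$
we have $\alpha_1\alpha_2(x)=X(I\otimes x)X^*$ and
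$\alpha_2\alpha_1(x)=Y(I\otimes x)Y^*$, where $I=I_{E\otimes F}$.

By (\ref{commute}) and (\ref{dil}), $P_0X=P_0Y$. Hence
$(I_K-P_0)X\zeta\mapsto(I_K-P_0)Y\zeta$ extends to a unitary module map
between two closed submodules of $K\ominus H\cong D$. Their orthogonal
complements in $K\ominus H$ both contain $0\oplus D$. By the
Schr\"oder--Bernstein theorem for projections in $R$ (two projections,
each equivalent to a subprojection of the other, are equivalent;
\cite[Section V.1]{Ta}), both complements are isomorphic to $D$. So our
map extends to a unitary $u\in R$ with $uP_0=P_0$, and then $uX=Y$.

Proposition~\ref{wave} now applies, with $\gamma=\alpha_1\alpha_2$. Since
$\hat\gamma(z)X=X(I\otimes z)$, equation (\ref{fixed}) gives
$zX=Y(I\otimes z)$. The isometric module maps
$\tilde V=V_0(I_E\otimes z)$ and $\tilde U=z^*U_0$ therefore satisfy
$$\tilde V(I_E\otimes\tilde U)=X=z^*Y(I\otimes z)
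=\tilde U(I_F\otimes\tilde V)(t\otimes I_K).$$
They also satisfy (\ref{dil}), because $zW=W=z^*W$. The smallest closed
invariant subspace containing $H$ is a submodule, and restriction to it
gives a minimal dilation. The last assertion holds because $K$ is a direct
sum of modules of the form $E_1\otimes\cdots\otimes E_n\otimes H$.
\end{proof}

\end{document}
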